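\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,braket,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\Ttot}{T_{\rm tot}}

\title{\bf Heating-limited dark matter scans with unentangled trapped-ion arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kitano and Takai showed that $N$ unentangled ions detect wave-like dark matter with a coupling sensitivity proportional to $N^{-1/2}$, with a coefficient limited by fluctuations of the trap frequency. We remove this limitation and determine the optimal coefficient. Our protocol holds each ion in a driven spin--motion superposition and correlates successive shots. A band of width $W$ is scanned in a time $\Ttot$ down to the signal amplitude $1.42\,[\Gamma W/(N^2\bar n\,\tau\Ttot)]^{1/4}$, where $\Gamma$ is the heating rate, $\bar n\gg1$ the mean phonon number, and $\tau$ the coherence time of the dark matter. No offset calibration is needed. We prove that, for large $N$ and at leading order in the signal, no array of independently operated ions can lower the prefactor below 1, and that ideal control attains 1. For $\Gamma=0.1~{\rm s}^{-1}$, $\bar n=25$ and a mass of 1~neV, the projected coupling sensitivity is 43 times better than that of the Ramsey array. It also passes a floor that we derive for free-evolution protocols with incoherently added shots, however entangled their probes.
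\end{abstract}

\section{Introduction}

A sufficiently light axion or dark photon behaves as a classical wave in the Galactic halo~\cite{Arias}. It induces a weak electric field whose frequency is set by its mass, and trapped ions respond to this field for masses around a neV~\cite{Gilmore21,Ito}. Since the mass is unknown, a detector must be judged by the coupling it reaches over a whole band in a given time.

Counting the excitations of $N$ separate ions gives a sensitivity proportional to $N^{-1/4}$~\cite{Ito}. Better scaling has been obtained with maximally entangled states~\cite{Ito,Chen23}, collective projections~\cite{Chen25}, entangled Fock states~\cite{Freiman} and squeezed ion crystals~\cite{Nakano}. All of these need joint quantum operations on many sensors.

Kitano and Takai~\cite{KT} avoided such operations. They prepare each ion in the motional state $\ket0+\ket1$ and look for excess fluctuations in the population imbalance. After $N_{\rm rep}$ shots of length $T_0$, their sensitivity to the signal amplitude $\eta$ is
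\begin{equation}
\delta\eta=\left(\frac{\pi-2}{2}\right)^{1/4}N_{\rm rep}^{-1/4}N^{-1/2}T_0^{-1}.
\label{eq:KT}
\end{equation}
Three features limit this result. Fluctuations of the trap frequency $\omega_z$ restrict $T_0$ to about $10^4/\omega_z$, far below the heating time. The shots are added incoherently, although the signal keeps its phase for hundreds of them. Finally, offsets must be calibrated to better than $N^{-1/2}$.

Existing limits do not say how much better such an array can be. Scan-rate bounds have been obtained for electromagnetic receivers~\cite{Chaudhuri,Lasenby} and for cavities with quantum probes~\cite{Shi}. Finite-energy bounds are known for a mode that is prepared, left to evolve and measured~\cite{Gardner}. Bounds for general control concern amplitude estimation and waveform tracking~\cite{Polloreno,Wan,Roda}.

In this work we construct a protocol free of all three limitations, with the sensitivity given in Eq.~\eqref{eq:main}. We then derive the sharp scan limit, Eq.~\eqref{eq:bound}, for large arrays of independently operated ions with arbitrary local control. The protocol comes within a factor of 1.42 of this limit.

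Several ingredients are borrowed. Off-resonant force sensing with an ion's spin appears in Refs.~\cite{Ivanov16,Shaniv,Gilmore17}, and the correlation of shots against a clock in Refs.~\cite{Schmitt,Boss}. Our treatment of fast frequency noise combines the parity symmetry used in Ref.~\cite{Ivanov15} with the idea of dissipatively stabilized cat states~\cite{Mirrahimi}. The new results are the array protocol with its scan sensitivity, and the limit.

\section{Experimental setup}

We first specify the signal and the noise. We then present the protocol, compare it with earlier ones, and state the limit.

\subsection{Ions in linear Paul traps}

Each of $N$ separate traps holds an ion with a spin qubit and an axial mode $\hat a_j$. In the rotating-wave approximation, electric fields act through
\begin{equation}
\hat H_{\rm int}=y_j(t)\,\hat a_j^\dagger+y_j^*(t)\,\hat a_j,\qquad y_j=\alpha+\xi_j .
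\label{eq:Hint}
\end{equation}
The $\xi_j$ are circular Gaussian noises with $\braket{\xi_i(t)\xi_j^*(t')}=\Gamma\delta_{ij}\delta(t-t')$, where $\Gamma$ is the heating rate. Averaging over them gives the Lindblad operators $\sqrt\Gamma\,\hat a_j$ and $\sqrt\Gamma\,\hat a_j^\dagger$. This is the master equation of Ref.~\cite{KT} for a hot bath.

The dark matter term $\alpha$ is common to all ions. Its overall phase is uniformly random, and
\begin{equation}
\braket{\alpha(t)\alpha^*(t')}=\eta^2\,k(t-t')\,e^{-2\pi if(t-t')},\qquad
\tau\equiv\int_{-\infty}^\infty|k(u)|^2\,du ,
\end{equation}
with $k(0)=1$ and $f=m_{\rm DM}/2\pi$. The line shape is arbitrary. If the phase is redrawn at intervals $T_{\rm DM}$, then $k(u)=\max(0,1-|u|/T_{\rm DM})$ and $\tau=2T_{\rm DM}/3$.

We use the signal-to-noise ratio of Ref.~\cite{KT}: the shift of a test statistic at order $\eta^2$, divided by its standard deviation without a signal. The statistic may depend on the trial mass. The task is to cover a band of width $W$ in $f$, over which $k$ is taken to be fixed, in a total time $\Ttot$. The sensitivity $\delta\eta$ is the amplitude at which $\SNR=1$ across the band.

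\subsection{Search protocol}
\label{sec:protocol}

We apply a spin-dependent force at an angular frequency $\mu$ fixed by a common clock. In the frame rotating at $\mu$, one ion has the Hamiltonian
\begin{equation}
\hat H=\Delta(t)\,\hat a^\dagger\hat a-\hat\sigma_z\left[g(t)\hat a^\dagger+g^*(t)\hat a\right]+y\hat a^\dagger+y^*\hat a ,
\label{eq:H}
\end{equation}
where $y$ now includes the factor $e^{i\mu t}$. The detuning $\Delta(t)=\omega_z(t)-\mu=\Delta_0+\delta(t)$ consists of a chosen part $\Delta_0$ and an unknown fluctuation $\delta(t)$, with $|\delta|\ll|\Delta_0|$.

Let $z_0(t)$ rise quickly from $0$ to a real value $\beta$, stay there, and fall back to $0$ at time $T$. Shot $m$ on ion $j$ has three steps.
\begin{enumerate}
\item Prepare the spin in $(\ket\uparrow+\ket\downarrow)/\sqrt2$ and the motion in a thermal state of occupation $\bar n_0$.
\item Draw an independent random sign $s_{jm}$ and apply $g=s_{jm}(\Delta_0z_0-i\dot z_0)$.
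\item Measure $\hat\sigma_y$, and record the outcome times $s_{jm}$ as $x_{jm}=\pm1$.
\end{enumerate}
The two spin states are held at $\pm\beta$ in phase space. They carry equal phonon numbers, so frequency noise produces no relative phase, whereas an electric field near the frequency $\mu$ does. The mean phonon number is $\bar n=\beta^2+\bar n_0+\Gamma T/2$.

The exact solution in Appendix~\ref{sec:noise} gives
\begin{equation}
\braket{x_{jm}}_\alpha=C\sin\varphi_m,\qquad
\varphi_m=4\beta\int_{\text{shot }m}{\rm Re}\,(\alpha e^{i\mu t})\,dt,\qquad
C=C_0\,e^{-4\beta^2\Gamma_{\rm eff}T}.
\label{eq:response}
\end{equation}
Here $C_0$ is the contrast of preparation and readout, and $\Gamma_{\rm eff}=\Gamma+\gamma_s/4\beta^2$ includes a spin decoherence rate $\gamma_s$. For slow frequency noise, the corrections to Eq.~\eqref{eq:response} are controlled by $\delta/\Delta_0$. They stay small even when $|\delta|T\gg1$. Fast noise, including white noise, can be removed by an additional cooling operation, also treated in Appendix~\ref{sec:noise}.

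The random signs, a form of phase switching, make offset calibration unnecessary. For $\alpha=0$, reversing one sign is undone by $\hat a_j\to-\hat a_j$ and $\xi_j\to-\xi_j$ in that shot. This changes neither the initial state nor the noise distribution. The raw outcomes are therefore independent of the signs, and the $x_{jm}$ are \emph{exactly} independent fair coins. This remains true with biased readout, drifts, and spin or trap-frequency noise common to the array.

We take $M$ consecutive shots at each frequency $\mu/2\pi=p/2T$ in the band, with $p$ an integer. Let $\nu=f-p/2T$ and $\Lambda(x)=\max(0,1-|x|)$. Within one step,
\begin{equation}
\braket{\varphi_m\varphi_{m'}}=8\beta^2\eta^2T^2\,{\rm Re}\,K_{m-m'},\qquad
K_l(\nu)=\frac1T\int\Lambda\!\left(\frac uT-l\right)k(u)\,e^{-2\pi i\nu u}\,du .
\label{eq:K}
\end{equation}
From the imbalances $S_m=\sum_jx_{jm}$ we form the statistic
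\begin{equation}
X=\sum_p\sum_{m,m'}{\rm Re}\,K_{m-m'}\left(S_mS_{m'}-N\delta_{mm'}\right).
\end{equation}
Define $Y=\sum_p\sum_{m,m'}({\rm Re}\,K_{m-m'})^2(N^2-N\delta_{mm'})$. The variance of $X$ without a signal is exactly $2Y$, and its mean at order $\eta^2$ is $8\beta^2\eta^2T^2C^2Y$. Hence
\begin{equation}
\SNR^2=32\,C^4\beta^4\eta^4T^4\,Y .
\end{equation}

To evaluate $Y$, note that the matrix $K=(K_{m-m'})$ and its transpose are positive semidefinite. Therefore
\begin{equation}
\sum_{m,m'}({\rm Re}\,K_{m-m'})^2=\tfrac12\tr K^2+\tfrac12\tr KK^{\sf T}\ \ge\ \tfrac12\sum_{|l|<M}(M-|l|)\,|K_l|^2 .
\label{eq:half}
\end{equation}
The integrand defining $K_l$ is supported on an interval of length $2T$. Parseval's identity for Fourier series then gives, for every $f$,
\begin{equation}
\sum_p\left|K_l\!\left(f-\frac p{2T}\right)\right|^2=\frac2T\int\Lambda^2\!\left(\frac uT-l\right)|k(u)|^2\,du .
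\end{equation}
The scan thus has no gaps. Away from the band edges, $Y\ge N(N-1)Mh\tau/T$, where
\begin{equation}
h=\frac1\tau\int|k(u)|^2\sum_{|l|<M}\left(1-\frac{|l|}M\right)\Lambda^2\!\left(\frac uT-l\right)du .
\end{equation}
The periodic function $\sum_l\Lambda^2(x-l)$ has minimum $1/2$ and mean $2/3$. In the limit $MT\gg\tau$ we therefore have $h\ge1/2$, and $h\to2/3$ if also $T\ll\tau$.

There are $2TW$ steps, so $\Ttot=2MT^2W$ and
\begin{equation}
\SNR^2\ \ge\ 16\,h\,N(N-1)\,C^4\beta^4\eta^4\,T\tau\,\frac{\Ttot}W .
\end{equation}
The product $C^4T$ is largest at $T=1/(16\beta^2\Gamma_{\rm eff})$. For $N\gg1$ and $T\ll\tau\ll MT$, we obtain
\begin{equation}
\boxed{\ \delta\eta=\left(\frac{3e}2\right)^{1/4}\frac1{C_0}
\left(\frac{\Gamma_{\rm eff}\,W}{N^2\beta^2\,\tau\,\Ttot}\right)^{1/4}\ }
\label{eq:main}
\end{equation}
with $(3e/2)^{1/4}=1.42$. For arbitrary $T/\tau$, the prefactor is at most $(2e)^{1/4}=1.53$. For $T\ll\tau$, a duty cycle $D<1$ multiplies both $h$ and the number of shots by $D$, and hence $\delta\eta$ by $D^{-1/2}$. Below we set $C_0=D=1$ and $\gamma_s=0$ unless stated otherwise.

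\subsection{Comparison with other protocols}
\label{sec:compare}

The projections of Ref.~\cite{KT} use mass bins of angular width $1/T_0$. For a fair comparison we credit that protocol with its full bandwidth. At detuning $\nu$, one of its shots gives $\SNR^2=2N^2\eta^4T_0^4K_0^2/(\pi-2)$, where $K_0$ is given by Eq.~\eqref{eq:K} with $T=T_0$. For any shot length,
\begin{equation}
\int K_0^2\,d\nu=\frac1{T^2}\int\Lambda^2(u/T)\,|k(u)|^2\,du\le\frac2{3T},
\label{eq:K0}
\end{equation}
with equality for $T\ll\tau$. A uniform Ramsey scan therefore has
\begin{equation}
\SNR^2=\frac{4N^2\eta^4T_0^2\,\Ttot}{3(\pi-2)W},
\label{eq:ramsey}
\end{equation}
which lowers the published $\delta\eta$ by $(4\pi/3)^{1/4}=1.43$. Our gain over this improved value is
\begin{equation}
\mathcal G=\frac{\delta\eta_{\rm Ramsey}}{\delta\eta}
=\left(\frac{\pi-2}{2e}\,\frac{\beta^2\tau}{\Gamma_{\rm eff}\,T_0^2}\right)^{1/4}.
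\label{eq:gain}
\end{equation}
It contains the two large ratios $\tau/T_0$ and $1/(\Gamma T_0)$.

Entangled proposals can be compared as a class. Suppose that each shot prepares an arbitrary state of all ions and ancillas, lets the motion evolve freely for a time $T$ in perfectly stable traps of equal frequency, and ends with an arbitrary measurement. Suppose also that the schedule is fixed and the statistic is a sum over shots. This class allows the probes and measurements of Refs.~\cite{Ito,Chen23,Chen25,Freiman,Nakano,Gardner}, applied to the ion motion.

In such a shot the signal enters only through the displacements $\int y_je^{i\omega_zt}dt$. Their average $d$ over the ions is a sufficient statistic. Without a signal, $d$ is complex Gaussian with variance $\sigma^2=\Gamma T/N$, and the signal adds $\eta^2T^2K_0$ to this variance. To order $\eta^2$ the likelihood ratio is $1+(N\eta^2TK_0/\Gamma)(|d|^2/\sigma^2-1)$, and the last factor has unit variance. By the Cauchy--Schwarz inequality, one shot has $\SNR\le N\eta^2TK_0/\Gamma$. Summing the squares over shots and using Eq.~\eqref{eq:K0}, we find
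\begin{equation}
\int\SNR^2\,df\le\frac{2N^2\eta^4\Ttot}{3\Gamma^2},\qquad
\delta\eta\ge\left(\frac{3\Gamma^2W}{2N^2\Ttot}\right)^{1/4}.
\label{eq:floor}
\end{equation}
This floor holds for any entanglement, energy and shot length. Equation~\eqref{eq:main} lies below it whenever $\beta^2\Gamma\tau>e$.

\subsection{Limit for independently operated ions}

We call an array \emph{independently operated} if the ions share a clock and a schedule but no entanglement, and exchange no information during the run. Each ion may use arbitrary states, noiseless ancillas, quantum memory, error correction, measurements and local feedback. The classical records may be analysed jointly in any way. Both the Ramsey array and our protocol are of this type.

Let $\bar n$ be the phonon number without a signal, averaged over ions and time. In Appendix~\ref{sec:proof} we prove that every independently operated array satisfies
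\begin{equation}
\boxed{\ \int_{\rm band}\SNR^2\,df\ \le\ \eta^4\tau\Ttot
\left[\frac{N(N-1)}{4\Gamma}\left(\sqrt{\bar n}+\sqrt{\bar n+1}\right)^2+\frac{NW}{\Gamma^2}\right]\ }
\label{eq:bound}
\end{equation}
for all $N$, $\bar n$ and line shapes, with or without trap-frequency noise. For $\bar n\gg1$ and $N\gg W/(\bar n\Gamma)$, this becomes
\begin{equation}
\delta\eta\ \ge\ \delta\eta_*=\left(\frac{\Gamma W}{N^2\,\bar n\,\tau\,\Ttot}\right)^{1/4}.
\label{eq:star}
\end{equation}
The constant is sharp. In long scans of a band $W\gg\bar n\Gamma$, it is attained with stable traps and ideal squeezed ancillas (Appendix~\ref{sec:proof}).

Equation~\eqref{eq:main} equals $1.42\,\delta\eta_*$ when $\beta^2\gg1+\bar n_0$. Our protocol thus has the optimal dependence on all six parameters in Eq.~\eqref{eq:star}, using one spin per ion and no squeezing.

\section{Sensitivity to wave-like dark matter}

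We adopt the signal models of Refs.~\cite{Ito,KT}, including their neglect of shielding. For a dark photon with kinetic mixing $\epsilon$, averaged over polarization, and for an axion with photon coupling $g_{a\gamma}$, the amplitudes are
\begin{equation}
\eta=\frac{q_e\epsilon}{2\sqrt3}\sqrt{\frac{\rho_{\rm DM}}{m_{\rm ion}\omega_z}},\qquad
\eta\sim\frac{q_e\,g_{a\gamma}B\,m_{\rm DM}R^2}{2}\sqrt{\frac{\rho_{\rm DM}}{m_{\rm ion}\omega_z}},
\end{equation}
respectively. Here $q_e$ is the elementary charge, $\omega_z\simeq m_{\rm DM}$, and $R$ is the size of the magnetic field $B$.

We also keep the benchmark of Ref.~\cite{KT}: $m_{\rm ion}=37$~GeV, $B=100$~mT, $R=3$~m, $\rho_{\rm DM}=0.45~{\rm GeV\,cm^{-3}}$, $T_{\rm DM}=10^6/f$ and $\Gamma=0.1~{\rm s}^{-1}$. The range from 10~kHz to 10~MHz is scanned logarithmically in one year, so that locally $W/\Ttot=f\ln(10^3)/(1~{\rm yr})$. Equation~\eqref{eq:main} gives
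\begin{equation}
g_{a\gamma}=4.2\times10^{-13}~{\rm GeV}^{-1}\times\mathcal S,\qquad
\epsilon=3.3\times10^{-15}\left(\frac{m_{\rm DM}}{1~{\rm neV}}\right)\mathcal S,
\end{equation}
where
\begin{equation}
\mathcal S=\left(\frac N{10^6}\right)^{-1/2}\left(\frac\beta5\right)^{-1/2}\left(\frac{\Gamma_{\rm eff}}{0.1~{\rm s}^{-1}}\right)^{1/4}.
\end{equation}
At 1~neV and $\beta=5$ we have $T=25$~ms, $\tau=2.8$~s and $MT=380$~s, so the condition $T\ll\tau\ll MT$ holds. The Ramsey shot length is $T_0=6.6$~ms.

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\hline
 & $\delta\eta$ [s$^{-1}$] & $g_{a\gamma}$ [GeV$^{-1}$] & $\epsilon$\\
\hline
Ramsey array, Eq.~\eqref{eq:KT} & $8.1\times10^{-3}$ & $2.6\times10^{-11}$ & $2.0\times10^{-13}$\\
Same, full bandwidth, Eq.~\eqref{eq:ramsey} & $5.7\times10^{-3}$ & $1.8\times10^{-11}$ & $1.4\times10^{-13}$\\
Free-evolution floor, Eq.~\eqref{eq:floor} & $1.7\times10^{-4}$ & $5.3\times10^{-13}$ & $4.1\times10^{-15}$\\
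This work, $\beta=5$, Eq.~\eqref{eq:main} & $1.3\times10^{-4}$ & $4.2\times10^{-13}$ & $3.3\times10^{-15}$\\
Limit for $\bar n=25$, Eq.~\eqref{eq:star} & $9.4\times10^{-5}$ & $2.9\times10^{-13}$ & $2.3\times10^{-15}$\\
\hline
\end{tabular}
\caption{Sensitivities at $m_{\rm DM}=1$~neV for $N=10^6$ in the one-year scan.}
\label{tab}
\end{table}

Table~\ref{tab} compares the protocols. The gain is 61 over the published projection and $\mathcal G=43$ over its full-bandwidth version. About $5\times10^4$ ions therefore reach the sensitivity for which the Ramsey array needs $10^8$. At fixed $\Gamma$ and $\beta$, the gain scales as $m_{\rm DM}^{1/4}$ and is still 19 at 10~kHz. Most of it does not come from the larger phonon number. For $\beta^2=0.4$ and $\bar n_0=0$, $\bar n$ is below the Ramsey value of $1/2$, and Eq.~\eqref{eq:gain} gives $\mathcal G\simeq15$ at 1~neV.

We close with the requirements at 1~neV and $\beta=5$. Take a quasi-static error $|\delta|=10^{-4}\omega_z$ and $\Delta_0=0.02\,\omega_z$. The force is then $|g|/2\pi=24$~kHz. By Eqs.~\eqref{eq:exact} and \eqref{eq:zeta}, the trajectory is accurate to 1\%, and its imperfect closure costs at most $0.005\,(2\bar n_0+1)$ in contrast. A few thermal phonons are thus tolerable. A laser force must also satisfy $\eta_{\rm LD}\beta\ll1$, where $\eta_{\rm LD}$ is the Lamb--Dicke parameter. Spin decoherence matters only for $\gamma_s\gtrsim10~{\rm s}^{-1}$, and $\gamma_s=100~{\rm s}^{-1}$ still leaves $\mathcal G=23$.

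The required force grows in proportion to $\omega_z$, so a smaller $\beta$ may be needed at the top of the range. Real heating rates grow toward the bottom of the range~\cite{Brownnutt}. Both effects are accounted for by $\mathcal S$.

\section{Conclusions}

An unentangled ion array need not be limited by the stability of its traps. With a detuned spin-dependent force, random sign reversals and correlations between shots, its sensitivity is set by heating, and its distribution without a signal is known exactly. For the benchmark of Ref.~\cite{KT} at 1~neV, the number of ions needed falls by a factor of about 1800.

We have also found the optimal scan sensitivity of large, independently operated arrays. Non-Gaussian states, local memories and local error correction can improve on our protocol by no more than a factor of 1.42 at the same large phonon number.

The limit applies to the leading-order signal-to-noise ratio. It does not cover strategies that are nonperturbative in the signal, such as Grover-type searches~\cite{Bao,Bogorad}, nor entanglement, joint measurements or feedback between ions. Our projections assume that heating is independent between traps, as do those of Ref.~\cite{KT}. An electric field common to many traps would be a background for both protocols.

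\appendix

\section{Response including trap-frequency noise}
\label{sec:noise}

We set $s_{jm}=1$; the opposite sign reverses the signal phase.

\subsection{Slow noise}

Fix any realization of $\Delta(t)$ and $y(t)$. Let $z(t)$ solve
\begin{equation}
i\dot z=\Delta z-g,\qquad z(T)=0 .
\end{equation}
Write the state as $\hat D(\hat\sigma_zz)\ket{\psi'}$, where $\hat D$ is the displacement operator. The terms proportional to $\hat\sigma_z\hat a^{(\dagger)}$ in Eq.~\eqref{eq:H} cancel. Up to a spin-independent constant, $\ket{\psi'}$ evolves with
\begin{equation}
\hat H'=\Delta\hat a^\dagger\hat a+y\hat a^\dagger+y^*\hat a+\hat\sigma_z(yz^*+y^*z).
\end{equation}
The motional part is the same for both spin states, so it preserves the overlap of the two branches. These start with the displacements $\mp z(0)$. Hence
\begin{equation}
\braket{\hat\sigma_x+i\hat\sigma_y}=e^{i\phi}\,\tr\!\left[\rho_0\hat D(2z(0))\right],\qquad
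\phi=4\,{\rm Re}\int_0^Tyz^*dt ,
\label{eq:phi}
\end{equation}
where $\rho_0$ is the initial motional state. The heating contribution to $\phi$ is Gaussian with variance $8\Gamma\int|z|^2dt$. For a thermal state we obtain, exactly,
\begin{equation}
\braket{\hat\sigma_y}=\exp\left[-4\Gamma\!\int_0^T\!|z|^2dt-2(2\bar n_0+1)|z(0)|^2\right]
\sin\left(4\,{\rm Re}\!\int_0^T\!\alpha e^{i\mu t}z^*dt\right).
\label{eq:exact}
\end{equation}
For $z=z_0$ and short ramps, multiplying by $C_0e^{-\gamma_sT}$ gives Eq.~\eqref{eq:response}.

To bound $z-z_0$, put $\lambda=\delta/\Delta$ and $b=z-z_0+\lambda z_0$. Then
\begin{equation}
\dot b=-i\Delta b+\frac{d}{dt}(\lambda z_0),\qquad b(T)=0,
\end{equation}
so that $|b(t)|\le\int_t^T|d(\lambda z_0)/dt'|\,dt'$. Monotonic ramps satisfy $z_0(t)+\int_t^T|\dot z_0|\,dt'\le2\beta$. Therefore
\begin{equation}
|z-z_0|\le\zeta\beta,\qquad\zeta=2\max|\lambda|+\int_0^T|\dot\lambda|\,dt .
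\label{eq:zeta}
\end{equation}
At the optimal $T$, the corrections to Eq.~\eqref{eq:response} are of relative order $\zeta$ and $(2\bar n_0+1)\beta^2\zeta^2$. For quasi-static noise, $\zeta=2|\delta/\Delta|$ is independent of $T$.

\subsection{Fast noise}

Equation~\eqref{eq:zeta} is not useful if $\delta(t)$ varies rapidly. In that case we add cooling with the Lindblad operator $\sqrt\kappa\,\hat\sigma_z\hat a$. This is ordinary spin-independent cooling conjugated by the controlled-parity gate $\hat V=\hat\sigma_z^{\hat a^\dagger\hat a}$, since $\hat V\hat a\hat V=\hat\sigma_z\hat a$. It is a local operation, but an additional experimental requirement. We start from the motional vacuum, use $g=\Delta_0z_0-i\dot z_0-i\kappa z_0/2$, and apply $\hat V$ before the readout.

In the frame transformed by $\hat V$, the drive, the cooling and the frequency noise are all independent of the spin. The only spin-dependent term is $\hat\sigma_z(y\hat a^\dagger+y^*\hat a)$. The two branches remain coherent states $\ket{z\pm w}$, where now $z(0)=w(0)=0$ and
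\begin{equation}
\dot z=-(i\Delta+\kappa/2)z+ig,\qquad \dot w=-(i\Delta+\kappa/2)w-iy .
\label{eq:zw}
\end{equation}
The off-diagonal spin block is proportional to $\ket{z-w}\bra{z+w}$, and spin-independent terms preserve its trace. The coherence $\chi=\braket{\hat\sigma_x+i\hat\sigma_y}$ therefore obeys
\begin{equation}
\dot\chi=2i\left[y(z+w)^*+y^*(z-w)\right]\chi .
\end{equation}
Using $i(y^*w-yw^*)=d|w|^2/dt+\kappa|w|^2$, we find
\begin{equation}
\chi=e^{i\phi-2q},\qquad q=|w(T)|^2+\kappa\int_0^T|w|^2dt ,
\end{equation}
with $\phi$ as in Eq.~\eqref{eq:phi}.

The quantity $q$ is a positive quadratic form $y^\dagger Qy$. Its mean under heating alone is $\Gamma T$ for every $\Delta(t)$, so $\tr Q=T$. Let $A=(1+2\Gamma Q)^{-1}$. To first order in $\alpha$, the Gaussian average over $\xi$ replaces $z$ by $Az$ in the signal phase and gives the contrast
\begin{equation}
\det A\;e^{-4\Gamma z^\dagger Az}\ \ge\ \exp\left[-2\Gamma T-4\Gamma\int_0^T|z|^2dt\right].
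\end{equation}
Since $\|A-1\|\le2\Gamma T\le1/(8\beta^2)$, both changes vanish for large $\beta$.

It remains to control $\varepsilon=z-z_0$, which satisfies $\dot\varepsilon=-(i\Delta+\kappa/2)\varepsilon-i\delta z_0$. For bounded noise with any time dependence,
\begin{equation}
|\varepsilon|\le2\beta\max|\delta|/\kappa .
\end{equation}
For white noise of intensity $2\gamma_m$, under which a free motional coherence decays as $e^{-\gamma_mt}$, It\^o's formula gives
\begin{equation}
\frac{d}{dt}\braket{|\varepsilon|^2}=-\kappa\braket{|\varepsilon|^2}+2\gamma_mz_0\,{\rm Re}\braket z
\le-\kappa\braket{|\varepsilon|^2}+2\gamma_m\beta\left(\beta+\braket{|\varepsilon|^2}^{1/2}\right).
\end{equation}
Thus $\braket{|\varepsilon|^2}\le4\gamma_m\beta^2/\kappa$ whenever $\kappa\ge4\gamma_m$. Neither bound grows with $T$. For large $\kappa$, Eq.~\eqref{eq:main} is recovered up to relative corrections of order $\beta^{-2}$.

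\section{Derivation of the scan limit}
\label{sec:proof}

\subsection{Upper bound}

Write $\mathcal E(n)=(\sqrt n+\sqrt{n+1})^2$, which is concave in $n$. Any shared classical randomness that is independent of the signal and of heating, such as trap-frequency noise, can be revealed to the analyst without lowering the best $\SNR$. By concavity, it suffices to prove Eq.~\eqref{eq:bound} for each realization.

Divide the run into steps $dt$, with $dt\to0$ at the end. In each step write $y=\sqrt{\Gamma/2dt}\,(v_1+iv_2)$, and collect the components into a real vector $v$. For each ion, $v$ is the sum of a common signal vector $\theta$ and an independent standard normal vector. The whole strategy of ion $j$ is a conditional distribution $P_j(x|v)$ of its record $x$.

The signal has $\braket{\theta\theta^{\sf T}}=\eta^2\Sigma_f$, where $\Sigma_f$ is the real form of the Hermitian matrix $(dt/\Gamma)\,k(t-t')\,e^{-2\pi if(t-t')}$. It satisfies
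\begin{equation}
\tr\Sigma_f^2\le\frac{2\tau\Ttot}{\Gamma^2},\qquad
\int_{\rm band}\Sigma_f^2\,df\le\frac\tau{\Gamma^2}\,\mathbf 1 .
\label{eq:Sigma}
\end{equation}
The first inequality follows by summing the squared entries. For the second, the $(t,t')$ entry of the squared Hermitian matrix depends on $f$ only through $e^{-2\pi if(t-t')}$. Its integral over a full period $1/dt$ is diagonal, with entries $\Gamma^{-2}\sum_{t''}|k(t-t'')|^2dt$. The integral over the band is smaller because $\Sigma_f^2\ge0$.

\paragraph{Reduction to one ion.}
All expectations $\mathbb E$ below are taken without a signal. The likelihood ratio of one record is
\begin{equation}
\mathbb E\big[e^{\theta\cdot v-|\theta|^2/2}\,\big|\,x_j\big]=1+\theta\cdot m_j+\tfrac12\theta^{\sf T}R_j\theta+\dots,
\end{equation}
where $m_j=\mathbb E[v|x_j]$ and $R_j=\mathbb E[vv^{\sf T}-\mathbf 1|x_j]$. Multiplying over the ions and averaging over $\theta$ gives $1+\eta^2\ell+\dots$, with
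\begin{equation}
\ell=\sum_{i<j}m_i^{\sf T}\Sigma_fm_j+\tfrac12\sum_j\tr(\Sigma_fR_j).
\end{equation}
A statistic $X$ is shifted by $\eta^2\mathbb E[X\ell]$, and $\mathbb E\ell=0$. Hence $\SNR^2\le\eta^4\,\mathbb E\ell^2$.

The records are independent, and $m_j$ and $R_j$ have zero mean. All terms in $\ell$ are therefore uncorrelated. With $F_j=\mathbb E[m_jm_j^{\sf T}]$, a pair term has the variance
\begin{equation}
\tr(\Sigma_fF_i\Sigma_fF_j)\le\tfrac12\tr(\Sigma_f^2F_i^2)+\tfrac12\tr(\Sigma_f^2F_j^2).
\end{equation}
Conditioning reduces variance, so a single-ion term has variance at most $\frac14{\rm var}(v^{\sf T}\Sigma_fv)=\frac12\tr\Sigma_f^2$. Equation~\eqref{eq:Sigma} now yields
\begin{equation}
\int_{\rm band}\mathbb E\ell^2\,df\le\frac{(N-1)\tau}{2\Gamma^2}\sum_j\tr F_j^2+\frac{NW\tau\Ttot}{\Gamma^2}.
\label{eq:step1}
\end{equation}

\paragraph{Effect of heating.}
Drop the index $j$. Let $s=\nabla_v\ln P(x|v)$ and $G=\mathbb E[ss^{\sf T}]$, the Fisher information about the total force. We use the van Trees argument~\cite{VanTrees}; Ref.~\cite{Roda} treats additive noise in a related way. The gradient of the logarithm of the joint density of $(x,v)$ is $s-v$. Integration by parts gives
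\begin{equation}
\mathbb E\big[(v-m)(v-s)^{\sf T}\big]=\mathbf 1 .
\end{equation}
The covariance of $v-m$ is $\mathbf 1-F$. That of $v-s$ is $\mathbf 1+G$, because $\mathbb E[s|v]=0$. Positivity of their joint covariance matrix implies $\mathbf 1+G\ge(\mathbf 1-F)^{-1}$. Since $u/(1-u)\ge4u^2$ for $0\le u<1$,
\begin{equation}
G\ge F(\mathbf 1-F)^{-1}\ge4F^2 .
\label{eq:step2}
\end{equation}

\paragraph{Effect of the phonon number.}
Fix $v$ and one time step. Let $\rho$ be the state of the ion, its ancillas and its classical memory just after that step, and let $n=\tr\rho\,\hat a^\dagger\hat a$. All later operations define a measurement $\{E_x\}$ with $P(x|v)=\tr\rho E_x$. The force in this step is a displacement, so
\begin{equation}
\frac{\partial P}{\partial y^*}=-i\,dt\,\tr\rho\,(E_x\hat a-\hat aE_x).
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}
\frac1{\sqrt P}\left|\frac{\partial P}{\partial y^*}\right|\le dt\left(\sqrt{\tr\rho\,\hat a^\dagger E_x\hat a}+\sqrt{\tr\rho\,\hat aE_x\hat a^\dagger}\right).
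\end{equation}
By the triangle inequality and $\sum_xE_x=1$, it follows that $\sum_x|\partial P/\partial y^*|^2/P\le dt^2\,\mathcal E(n)$. Moreover,
\begin{equation}
(\partial_{v_1}P)^2+(\partial_{v_2}P)^2=\frac{2\Gamma}{dt}\left|\frac{\partial P}{\partial y^*}\right|^2 .
\end{equation}
We sum over steps and ions, average over $v$, and use the concavity of $\mathcal E$:
\begin{equation}
\sum_j\tr G_j\le2N\Gamma\Ttot\,\mathcal E(\bar n).
\label{eq:step3}
\end{equation}
Inserting Eqs.~\eqref{eq:step2} and \eqref{eq:step3} into Eq.~\eqref{eq:step1} proves Eq.~\eqref{eq:bound}.

\subsection{Saturation}

The last inequality in Eq.~\eqref{eq:step2} is saturated when each eigenvalue of $F$ is $0$ or $1/2$. Every measured component of the force should thus have equal readout and heating noise. This can be arranged with squeezing, whose use for faster scans is known from haloscopes~\cite{Malnou}.

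Assume a stable trap, and couple each ion linearly to $L-1$ noiseless oscillators. Choose the normal modes $\hat b_l$ so that $\hat a=L^{-1/2}\sum_l\hat b_l$, with frequencies $f_l$ spaced by $1/T$. Prepare each mode in a squeezed vacuum with ${\rm var}({\rm Re}\,\hat b_l)=e^{-2r}/4$. Wait for a time $T=Le^{-2r}/2\Gamma$ and measure ${\rm Re}\,\hat b_l$ in the interaction picture.

Mode $l$ is displaced by $-iL^{-1/2}\int_0^Ty\,e^{2\pi if_lt}dt$. Heating therefore adds independent noise of variance $\Gamma T/2L=e^{-2r}/4$ to each outcome. The average of an outcome over the $N$ ions has the variance $\Gamma T/(LN)$.

Take $L$ so large that $T\gg\tau$. The signal then increases this variance by the fraction $\varrho_l=N\eta^2\tilde k(f_l-f)/2\Gamma$, where $\tilde k$ is the Fourier transform of $k$. The sum of the squared averages, weighted by $\varrho_l$, has $\SNR^2=\frac12\sum_l\varrho_l^2$. Since $\int\tilde k^2df=\tau$, the $\Ttot/T$ shots give
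\begin{equation}
\int\SNR^2\,df=\frac{\Ttot}T\,L\,\frac{N^2\eta^4\tau}{8\Gamma^2}=\eta^4\tau\Ttot\,\frac{N^2e^{2r}}{4\Gamma}.
\label{eq:sat}
\end{equation}
Each shot covers a sub-band of width $L/T=2\Gamma e^{2r}$, and adjacent sub-bands cover the band uniformly.

Squeezing puts $\sinh^2r$ phonons in the ion. Heating adds at most
\begin{equation}
\frac\Gamma{L^2}\int_0^T\Big|\sum_le^{2\pi if_lt}\Big|^2dt=\frac{\Gamma T}L=\frac{e^{-2r}}2 .
\end{equation}
Since $\mathcal E(\sinh^2r)=e^{2r}$, Eq.~\eqref{eq:sat} reproduces the $N^2$ term of Eq.~\eqref{eq:bound} up to a relative correction of order $\bar n^{-2}$. The constant in Eq.~\eqref{eq:star} is therefore sharp.

\end{document}
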